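\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{mc}[theorem]{Main Claim}
\newtheorem{conclusion}[theorem]{Conclusion}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rest}{{\restriction}}
\newcommand{\st}{{\rm st}}
\newcommand{\med}{{\rm med}}
\newcommand{\pred}{{\rm pred}}
\newcommand{\err}{{\rm err}}
\newcommand{\AP}{{\rm AP}}
\newcommand{\covm}{{\rm cov(meagre)}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbP}{{\mathbb P}}
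\newcommand{\cI}{{\mathscr I}}
\newcommand{\cZ}{{\mathscr Z}}
\newcommand{\gc}{{\mathfrak c}}

\begin{document}

\title[Order automorphisms below the continuum]
{Models of PA: order automorphisms below the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when two initial segments of a model of PA of a given uncountable
cardinality must be isomorphic as linear orders. Shelah proved that the
segments below $a$ and $b$ are isomorphic if $\log b/\log a$ is infinitely
close to $1$. From $\diamondsuit_{\aleph_1}$ he built a model of cardinality
$\aleph_1$ in which no other pairs are isomorphic. We show that the existence
of such a model is independent of ZFC. In every model of cardinality less than
cov(meagre), it suffices that each of $a,b$ is below a standard power of the
other. If they also have the same standard residues, an automorphism of the
additive structure takes $a$ to $b$. One Cohen real has this effect on all
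models from the ground universe. In the other direction, Martin's Axiom, and so
CH, gives models of cardinality continuum in which Shelah's condition is
necessary even for embedding the longer segment in the shorter. Under Martin's
Axiom this answers the question in every cardinality, and the answer changes
exactly at the continuum.
\end{abstract}

\maketitle
\numberwithin{equation}{section}
\setcounter{section}{-1}

\section{Introduction}

For a model $M$ of Peano Arithmetic (PA) and $a\in M$, let $M_{<a}$ be the set
of predecessors of $a$, regarded only as a linear order. Following Shelah
\cite{Sh:924}, we compare non-standard $a,b\in M$ by three equivalence
relations, where $\st$ denotes the standard part:
\begin{enumerate}
\item[$(a)$] $aE^3_Mb$ iff $\st(\log b/\log a)=1$;
\item[$(b)$] $aE^4_Mb$ iff $0<\st(\log b/\log a)<\infty$, that is, each of
$a,b$ is below a standard power of the other;
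\item[$(c)$] $aE^5_Mb$ iff $M_{<a}\cong M_{<b}$, equivalently, some
automorphism of $(M,<)$ takes $a$ to $b$.
\end{enumerate}
The first two depend only on the type of $(a,b)$. In a countable model all
non-standard elements are $E^5_M$-equivalent. Shelah proved that
$E^3_M\subseteq E^5_M$ in every model \cite[2.4]{Sh:924}. Call a non-standard
model \emph{3-order-rigid} (3-o.r.) if $E^3_M=E^5_M$. His main theorem
\cite[3.10]{Sh:924} says that under $\diamondsuit_{\aleph_1}$ every countable
model has a 3-o.r.\ elementary extension of cardinality $\aleph_1$.

The hard case is that of pairs such as $a,a^2$, whose initial segments always
have the same cardinality. The diamond is used to predict the isomorphisms
between them. In several constructions on $\aleph_1$ such a prediction has later
turned out to be removable, see \cite{Sh:73}. So we ask:

\begin{question}\label{q1}
Does ZFC prove that there is a 3-o.r.\ model of cardinality $\aleph_1$? Does it
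at least give a model $M$ of this cardinality and a non-standard $a\in M$ with
$M_{<a}\not\cong M_{<a^2}$?
\end{question}

More generally, the first question of \cite{Sh:924} can be asked for each
cardinal.

\begin{question}\label{q2}
Given an uncountable $\kappa$, which complete types of pairs $(a,b)$ of
non-standard elements guarantee $M_{<a}\cong M_{<b}$ in all models of
cardinality at most $\kappa$?
\end{question}

We answer both parts of \ref{q1} negatively, and we answer \ref{q2} under
Martin's Axiom (MA). Write $\gc=2^{\aleph_0}$.

\begin{theorem}\label{main}
1) If $\|M\|<\covm$, then $E^4_M\subseteq E^5_M$. Moreover, any two
$E^4_M$-equivalent elements which are congruent modulo every standard positive
integer are conjugate under an automorphism of $(M,+,<)$.

\noindent
2) Assume {\rm MA}. Every model of cardinality $<\gc$ has an elementary
extension $N$ of cardinality $\gc$ such that, for non-standard $b<a$, the order
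$N_{<a}$ embeds in $N_{<b}$ only if $aE^3_Nb$.

\noindent
3) Assume {\rm MA}. The answer to \ref{q2} is $E^4$ for
$\aleph_1\le\kappa<\gc$, and $E^3$ for $\kappa\ge\gc$. In particular, there is a
3-o.r.\ model of cardinality $\aleph_1$ iff {\rm CH} holds.
\end{theorem}

Part (1) is the main point, and is proved in \S1. It rests on a structure
theorem for the additive group: after a generic coarsening of the scale of
magnitudes, the group becomes a direct sum, whose summands can be moved
independently of each other. The same proof shows that no model, of any
cardinality, remains 3-o.r.\ after one Cohen real is added. So Shelah's method
of removing $\diamondsuit_{\aleph_1}$, by making a property indestructible under
c.c.c.\ forcing, cannot apply here.

Part (2) is proved in \S2. Since CH implies MA, it contains Shelah's theorem,
with CH in place of $\diamondsuit_{\aleph_1}$ and with embeddings in place of
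isomorphisms. In \S3 we deduce part (3), and answer the question from
\cite[2.3]{Sh:924} whether $E^5_M$ is convex.

We do not settle \ref{q2} in ZFC. Nor do we address Friedman's problem on the
order types of models of different completions of PA, for which see
\cite{KoSc06} and \cite{BoKa02}.

Several ingredients are borrowed. In \ref{a2} we use the classical construction
of a valuation basis from best approximations, see \cite{Br71}, \cite{Ku00};
the new step is the generic coarsening which makes it work in uncountable
dimension. Translating a nowhere dense set away from a small set is familiar
from the theory of strong measure zero \cite[Ch.~8]{BaJu95}. In \S2 we take from
\cite[\S3]{Sh:924} the use of logarithmic size, the use of medians to keep cuts
omitted, and the idea of first passing to a nearly extremal condition.
Destroying a monotone map through its restriction to a countable set goes back
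to Dushnik and Miller \cite{DuMi40}. The whole picture may be compared with
Baumgartner's theorem on $\aleph_1$-dense sets of reals \cite{Ba73}.

\begin{convention}
1) $M,N$ are models of PA containing $\bbN$, and $\|M\|$ is the cardinality of
$M$. ``Definable'' allows parameters. For a bounded definable $X$, $|X|\in M$ is
its size as counted in $M$. By $\log$ we mean the integer part of the binary
logarithm, computed in $M$.

\noindent
2) $\bbZ_M$ is the ordered ring generated by $M$, and $\bbQ_M$ is its field of
fractions. Standard parts are taken in $[-\infty,\infty]$.

\noindent
3) $\covm$ is the least number of nowhere dense sets needed to cover $\bbR$,
equivalently an interval. MA implies that $\gc$ is regular and $\covm=\gc$.

\noindent
4) In a forcing notion, $p\le q$ means that $q$ is stronger.
\end{convention}

\section{Small models are not rigid}

We first match two partitions of the real line (\ref{a1}). Then we show that a
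small additive group splits along almost any such partition (\ref{a2}).
Together these give the automorphisms (\ref{a3}).

\begin{definition}
Let $C\subseteq\bbR$ be compact and non-empty. The \emph{windows} of $C$ are the
components of $[-\infty,\infty]\setminus C$, with their natural order. They are
relatively open intervals. The first contains $-\infty$, the last contains
$\infty$, and the others are bounded.
\end{definition}

\begin{claim}\label{a1}
For every real $s>0$ there are compact nowhere dense sets
$C_0,C_0'\subseteq(0,\infty)$, and an order isomorphism $W\mapsto W'$ from the
windows of $C_0$ onto the windows of $C'_0$, such that:
\begin{enumerate}
\item[$(a)$] $W'=W$ for the first and for the last window;
\item[$(b)$] $1$ belongs to a bounded window $W_*$, and $W_*'=W_*+(s-1)$;
\item[$(c)$] for every other window $W$, the window $W'$ is a translate of $W$
by a rational number.
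\end{enumerate}
\end{claim}

\begin{proof}
Choose $0<\varepsilon<\min\{1,s\}/2$ and $L>\max\{1,s\}+\varepsilon$. Match
each of $[-\infty,\varepsilon)$ and $(L,\infty]$ with itself, and match
$(1-\varepsilon,1+\varepsilon)$ with $(s-\varepsilon,s+\varepsilon)$. This
leaves two pairs of non-degenerate compact intervals.

Given such a pair $J,J'$, take a rational $q$ very close to the difference of
their midpoints. There is a short open interval $W$ such that $W$ contains the
midpoint of $J$, $W+q$ contains the midpoint of $J'$, and the closures of
$W,W+q$ lie in the interiors of $J,J'$. Match $W$ with $W+q$ and remove them.
We are left with two pairs of non-degenerate compact intervals, of less than
half the previous lengths. Repeat this $\omega$ times in all the pairs, and let
$C_0,C_0'$ be what remains on the two sides.
\end{proof}

\begin{definition}\label{av}
Fix a non-standard $n\in M$.

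\noindent
1) For non-zero $x\in\bbQ_M$, with absolute value $y/z$ where $y,z\in M$, let
\[
v(x)=\st\bigl((\log y-\log z)/n\bigr).
\]
Let $v(0)=-\infty$.

\noindent
2) Let $H=\{x\in\bbZ_M:v(x)\le0\}$, and let $D$ be the group of elements of
$\bbZ_M$ which are divisible by every standard positive integer.
\end{definition}

The function $v$ is weakly increasing in the absolute value of its argument, and
is unchanged by multiplication by a non-zero standard rational. It satisfies
$v(x+y)\le\max\{v(x),v(y)\}$, and $v(ux)=v(u)+v(x)$ when $v(u)$ is finite. So
$H$ is a convex subgroup, and if $v(y)<v(x)$ then $x+y$ has the sign and the
value of $x$. The group $D$ is a vector space over $\bbQ$.

\begin{claim}\label{a2}
Let $0\ne d\in D$. There is $R\subseteq\bbR$ of cardinality at most $\|M\|$ with
the following property. For every non-empty compact $C\subseteq\bbR\setminus R$
there are subspaces $B_W$ of $D$, indexed by the windows of $C$, such that:
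\begin{enumerate}
\item[$(a)$] $D=\bigoplus_WB_W$;
\item[$(b)$] if $0\ne x\in B_W$ then $v(x)\in W$;
\item[$(c)$] $d$ belongs to one of the $B_W$.
\end{enumerate}
The same $R$ has this property in every forcing extension.
\end{claim}

\begin{proof}
Let $\langle x_\xi:\xi<\lambda\rangle$ be a basis of $D$ with $x_0=d$, and let
$D_\xi$ be the span of $\{x_\zeta:\zeta<\xi\}$. Put
\[
r_\xi=\inf\{v(x):x\in x_\xi+D_\xi\},\qquad R=\{r_\xi:\xi<\lambda\}\cap\bbR .
\]
Let $C$ be given. Each $r_\xi$ lies in a window $W_\xi$. As $W_\xi$ is
relatively open, we can choose $e_\xi\in x_\xi+D_\xi$ with $v(e_\xi)\in W_\xi$.
By induction, $\{e_\zeta:\zeta<\xi\}$ is a basis of $D_\xi$ for every
$\xi\le\lambda$. Let $B_W$ be the span of $\{e_\xi:W_\xi=W\}$. Clause $(a)$
holds, and so does $(c)$, since $e_0=d$.

For $(b)$, write $x$ as a combination of vectors $e_\zeta$ with $W_\zeta=W$ and
non-zero coefficients, and let $\xi$ be the largest index used. Then $x$ is a
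non-zero rational multiple of a member of $x_\xi+D_\xi$, so $v(x)\ge r_\xi$.
Also $v(x)$ is at most the largest $v(e_\zeta)$ involved. Both bounds are in the
interval $W$.
\end{proof}

Note that by \ref{a2}$(b)$ the sum is lexicographic: a non-zero vector has the
sign and the value of its component in the highest window.

\begin{theorem}\label{a3}
Assume $\|M\|<\covm$. If $aE^4_Mb$, and $a\equiv b\pmod m$ for every standard
$m\ge1$, then some automorphism of $(M,+,<)$ takes $a$ to $b$.
\end{theorem}

\begin{proof}
\underline{Stage A}: We pass to the divisible part.

Use \ref{av} with $n=\log a$. Then $v(a)=1$, and $s=v(b)$ is a positive real.
Let $c$ be maximal with $c!\le n$. It is non-standard, and $v(n)=0$. Rounding
down to a multiple of $c!$ shows:
\begin{enumerate}
\item[$(*)_1$] for every $x\in\bbQ_M$ there is $d\in D$ with $v(x-d)\le0$. In
particular $\bbZ_M=D+H$.
\end{enumerate}
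Choose $h\in H$ with $a'=a-h\in D$. By the congruences, $b'=b-h$ is in $D$ too.
Both are positive, $v(a')=1$ and $v(b')=s$.
\begin{enumerate}
\item[$(*)_2$] It suffices to find an automorphism $g$ of the ordered group $D$
which is the identity on $D\cap H$ and takes $a'$ to $b'$.
\end{enumerate}
[Why? The formula $f(d+x)=g(d)+x$, for $d\in D$ and $x\in H$, defines an
automorphism of the group $\bbZ_M$, and $f(a)=b$. It is the identity on $H$. If
$d\notin H$ then $g(d)\notin H$, so $d+x$, $d$, $g(d)$ and $g(d)+x$ all have the
same sign. Thus $f$ preserves the order.]

\medskip\noindent
\underline{Stage B}: We choose the windows.

Let $C_0,C_0'$ be as in \ref{a1} for $s$. Apply \ref{a2} to $a'$ and to $b'$,
and let $R$ be the union of the two resulting sets. For each $r\in R$, the set
of $t$ with $r\in(C_0\cup C_0')+t$ is nowhere dense. Since $|R|<\covm$:
\begin{enumerate}
\item[$(*)_3$] there are reals $t$ arbitrarily close to $0$ such that $C=C_0+t$
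and $C'=C_0'+t$ are both disjoint from $R$.
\end{enumerate}
Fix such a $t$ with $C,C'\subseteq(0,\infty)$ and $1\in W_*+t$. Translating all
the windows by $t$, we get a matching for $C,C'$ which again satisfies
\ref{a1}$(a)$--$(c)$. From now on $W\mapsto W'$ and $W_*$ refer to this
matching. By \ref{a2} we have lexicographic decompositions
\[
D=\bigoplus_WB_W=\bigoplus_WB'_{W'},\qquad a'\in B_{W_*},\quad b'\in B'_{W'_*}.
\]
For the first window $W_0=W_0'$ we have
\begin{enumerate}
\item[$(*)_4$] $B_{W_0}=\{x\in D:v(x)\in W_0\}=B'_{W_0'}$, and this group
contains $D\cap H$.
\end{enumerate}

\medskip\noindent
\underline{Stage C}: We match the summands.

Let $W$ be a window of $C$ or of $C'$, other than the first. Consider the convex
subgroups of $\bbQ_M$
\[
Q^+_W=\{x:v(x)\text{ is in or below }W\},\qquad
Q^-_W=\{x:v(x)\text{ is below }W\},
\]
and put $Q_W=Q^+_W/Q^-_W$.
\begin{enumerate}
\item[$(*)_5$] For every window $W\ne W_0$ of $C$, the natural maps
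$B_W\to Q_W$ and $B'_{W'}\to Q_{W'}$ are isomorphisms of ordered groups.
\end{enumerate}
[Why? Consider the first map. It is an order embedding by \ref{a2}$(b)$. Given
$x\in Q^+_W$, take $d$ as in $(*)_1$. As $0$ is below $W$, we have
$x-d\in Q^-_W$. Hence $d$ has no components above $W$, and $x$ is congruent
modulo $Q_W^-$ to the $W$-component of $d$. The second map is treated in the
same way.]

For each such $W$ choose a positive $u_W\in\bbQ_M$ with $W'=W+v(u_W)$ as
follows. For the last window let $u_W=1$. Let $u_{W_*}=b'/a'$. In the remaining
cases $W'=W+q$ with $q$ rational, and we let $u_W=2^{\lfloor qn\rfloor}$.

Multiplication by $u_W$ induces an isomorphism of ordered groups
$Q_W\to Q_{W'}$. By $(*)_5$ it gives an isomorphism $g_W:B_W\to B'_{W'}$, and
$g_{W_*}(a')=b'$. Let $g_{W_0}$ be the identity, as $(*)_4$ allows. Both sums are
lexicographic and $W\mapsto W'$ is an order isomorphism, so $g=\bigoplus_Wg_W$
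is as required in $(*)_2$.
\end{proof}

\begin{conclusion}\label{a4}
1) If $\|M\|<\covm$, then $E^4_M\subseteq E^5_M$. In particular
$M_{<a}\cong M_{<a^2}$ for all non-standard $a$, and $M$ is not 3-o.r.

\noindent
2) After adding one Cohen real, the conclusions of \ref{a3} and of part (1) hold
for every model $M$ from the ground universe, whatever its cardinality.
\end{conclusion}

\begin{proof}
1) Let $aE^4_Mb$. Choose a non-standard $c$ with $c!\le b$, and then $b^*$ with
$b\le b^*<b+c!$ and $b^*\equiv a\pmod{c!}$. By \ref{a3}, $aE^5_Mb^*$. Since
$b\le b^*<2b$ we have $b^*E^3_Mb$, so $b^*E^5_Mb$ by \cite[2.4]{Sh:924}.

\noindent
2) The bound on $\|M\|$ was used only for $(*)_3$. Choose $C_0,C_0'$ and $R$ in
the ground universe. Then every Cohen real $t$ is as needed there, and the
extension has Cohen reals in every interval.
\end{proof}

\begin{discussion}
An isomorphism from $M_{<a}$ onto $M_{<a^2}$ has to double the number of binary
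digits, and no definable map can do this. The proof above copies blocks of
digits by definable shifts, and puts all the stretching on the nowhere dense set
$C$. The copying could fail only for an element which is a limit of earlier
elements at a magnitude in $C$. But each basis vector $x_\xi$ has only one such
limiting magnitude, namely $r_\xi$, so a small model has too few of them.
\end{discussion}

\section{Constructing rigid orders of size continuum}

Here we prove \ref{main}(2). We cannot predict whole embeddings, so we destroy
their restrictions to countable submodels. This requires the countable submodel
to stay large inside all later models. We define the relevant notion in
\ref{b1}, and show in \ref{b3} that it is preserved. The main work is in
\ref{b5}.

\begin{hypothesis}
MA holds.
\end{hypothesis}

\begin{definition}\label{b1}
1) Let $X$ be non-empty, bounded and definable. A definable $Y$ is
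\emph{positive in} $X$ if $|X\cap Y|\ge|X|/m$ for some standard $m\ge1$.

\noindent
2) A \emph{sample for} $e$ in $M$ is a countable $Z\subseteq[0,e)$ which meets
every definable set positive in $[0,e)$.

\noindent
3) $M$ \emph{omits} a family $\cI$ of closed intervals if no element of $M$ lies
in all of them. We identify an interval with its pair of endpoints.

\noindent
4) $\AP$ is the class of triples $(M,\cZ,\Gamma)$ such that:
\begin{enumerate}
\item[$(a)$] $M$, $\cZ$ and $\Gamma$ have cardinality $<\gc$;
\item[$(b)$] $\cZ$ is a set of pairs $(e,Z)$ with $Z$ a sample for $e$ in $M$;
\item[$(c)$] $\Gamma$ is a set of families of closed intervals of $M$, each
omitted by $M$.
\end{enumerate}
It is ordered by elementary extension in the first coordinate and inclusion in
the other two.
\end{definition}

The union of an increasing chain of length $<\gc$ in $\AP$ is in $\AP$, because
$\gc$ is regular, and each element and each definable set of the union appears
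at some stage.

For a definable function $\sigma:X\to M$, the \emph{median} of $\sigma$ on $X$
is the least $y$ such that $\sigma(x)\le y$ for at least half of the $x\in X$.
Then $\sigma(x)\ge y$ for at least half of them as well.

We shall also use the following remark. An uncountable family of sets positive
in $X$ has two members whose intersection is positive in $X$. Indeed, for some
standard $m$ it has $m+1$ members each containing at least $|X|/m$ points of
$X$, and two of these will do.

\begin{definition}\label{b2}
A \emph{scheme} over $M$ is a c.c.c.\ forcing notion $\bbP$, together with
non-empty bounded definable sets $X_p\subseteq M^{k(p)}$ for $p\in\bbP$, such
that:
\begin{enumerate}
\item[$(a)$] if $p\le q$, then $k(p)\le k(q)$ and $\bar x\rest k(p)\in X_p$ for
all $\bar x\in X_q$;
\item[$(b)$] if $Y$ is positive in $X_p$, then $X_q=X_p\cap Y$ for some
$q\ge p$;
\item[$(c)$] either $k(p)=1$ for all $p$, or every $p$ has extensions $q$ with
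$k(q)$ arbitrarily large.
\end{enumerate}
\end{definition}

\begin{claim}\label{b3}
Let $(M,\cZ,\Gamma)\in\AP$, let $\bbP$ be a scheme over $M$, and let fewer than
$\gc$ dense subsets of $\bbP$ be given. Then there are a directed
$G\subseteq\bbP$ meeting them, and $N\succ M$, such that:
\begin{enumerate}
\item[$(a)$] $N$ is the Skolem hull of $M$ and a sequence $\bar c$, of length
$1$ or $\omega$ according to \ref{b2}$(c)$;
\item[$(b)$] $\bar c\rest k(p)\in X_p^N$ for all $p\in G$;
\item[$(c)$] $(N,\cZ,\Gamma)\in\AP$.
\end{enumerate}
\end{claim}

\begin{proof}
Given any directed $G$, compactness gives $\bar c$ and $N$ satisfying $(a)$ and
$(b)$. Every element of $N$ is then $\sigma(\bar c)$, and every definable subset
of $N$ is $Y_{\bar c}$, for a function $\sigma$ or a family
$\langle Y_{\bar x}\rangle_{\bar x}$ definable in $M$ and depending on finitely
many coordinates. Below, we first extend $p$ so that $k(p)$ covers these
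coordinates.
\begin{enumerate}
\item[$(*)_1$] Given $\cI\in\Gamma$ and $\sigma$, there are densely many $q$
such that $\sigma(X_q)$ is disjoint from some member of $\cI$.
\end{enumerate}
[Why? Let $y$ be the median of $\sigma$ on $X_p$. Some $I\in\cI$ misses $y$. If
$y$ is below $I$, apply \ref{b2}$(b)$ to $\{\bar x:\sigma(\bar x)\le y\}$.
Otherwise apply it to $\{\bar x:\sigma(\bar x)\ge y\}$.]
\begin{enumerate}
\item[$(*)_2$] Given $(e,Z)\in\cZ$, a family of sets $Y_{\bar x}\subseteq[0,e)$
and a standard $m\ge1$, there are densely many $q$ such that either
$|Y_{\bar x}|<e/m$ for all $\bar x\in X_q$, or some $z\in Z$ belongs to
$Y_{\bar x}$ for all $\bar x\in X_q$.
\end{enumerate}
[Why? If the first alternative cannot be reached from $p$, then by
\ref{b2}$(b)$ we may assume $|Y_{\bar x}|\ge e/m$ on $X_p$. Let $Y$ be the set
of $y<e$ which belong to $Y_{\bar x}$ for at least $|X_p|/2m$ of the
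$\bar x\in X_p$. Counting pairs gives
\[
e|X_p|/m\le|Y|\,|X_p|+e|X_p|/2m ,
\]
so $|Y|\ge e/2m$. Choose $z\in Z\cap Y$, and apply \ref{b2}$(b)$ to
$\{\bar x:z\in Y_{\bar x}\}$.]

These are fewer than $\gc$ dense sets. By MA some directed $G$ meets them and
the given ones, and then $(c)$ holds.
\end{proof}

\begin{claim}\label{b4}
If $(M,\cZ,\Gamma)\in\AP$ and $e\in M$ is non-standard, then there are
$N\succ M$ and $Z$ with $(N,\cZ\cup\{(e,Z)\},\Gamma)\in\AP$.
\end{claim}

\begin{proof}
Let $\bbP$ consist of the definable $X\subseteq[0,e)^k$, for standard $k\ge1$,
which are positive in $[0,e)^k$. Order them as in \ref{b2}$(a)$. By the remark
before \ref{b2}, this is a scheme.

Let a family $Y_{\bar x}\subseteq[0,e)$ and a standard $m\ge1$ be given. Every
condition has an extension $X$ on which either $|Y_{\bar x}|<e/m$ throughout, or
$|Y_{\bar x}|\ge e/m$ throughout. In the second case we extend further to the
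condition $\{(\bar x,y):\bar x\in X,\ y\in Y_{\bar x}\}$. Apply \ref{b3} to the
resulting dense sets. Then $Z=\{c_j:j<\omega\}$ is a sample for $e$ in $N$.
\end{proof}

\begin{mc}\label{b5}
If $(A)$ then $(B)$, where:
\begin{enumerate}
\item[$(A)$]
\begin{enumerate}
\item[$(a)$] $(M,\cZ,\Gamma)\in\AP$, $n\in M$ is non-standard, $k\ge4$ is
standard, $a=2^{kn}$ and $(a,Z)\in\cZ$;
\item[$(b)$] $M_0$ is the Skolem hull of $Z\cup\{n\}$, so it is countable;
\item[$(c)$] $b\in M$ and $\st(\log b/kn)<\gamma$, where $\gamma=1-3/k$;
\item[$(d)$] $F:M_0\cap[0,a)\to M_{<b}$ is strictly increasing.
\end{enumerate}
\item[$(B)$] There is $(N,\cZ,\Gamma')\in\AP$ above $(M,\cZ,\Gamma)$ such that,
if $N\prec N'$ and $N'$ omits every member of $\Gamma'$, then $F$ has no
extension to an order embedding of $N'_{<a}$ into $N'$.
\end{enumerate}
\end{mc}

\begin{proof}
\underline{Stage A}: We define the scheme.

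First note that $M_0$ is large in $M$:
\begin{enumerate}
\item[$(*)_1$] If $e\in M_0$, $0<e\le a$, and $Y\subseteq[0,e)$ is positive in
$[0,e)$, then $Y$ meets $M_0$.
\end{enumerate}
[Why? The set $\{z<a:(z\bmod e)\in Y\}$ has at least
$\lfloor a/e\rfloor|Y|\ge a|Y|/2e$ elements. So it contains some $z\in Z$, and
$(z\bmod e)\in M_0$.]

Let $K=2^k$, so $a=K^n$. A \emph{cell} is an interval
$I=[jK^h,(j+1)K^h)\subseteq[0,a)$, where $j,h\in M$. It is \emph{old} if
$j,h\in M_0$. If $h>0$, its \emph{children} are the $K$ cells of size $K^{h-1}$
inside it. The children of an old cell are old, since $K$ is standard. For an
old cell $I$ let
\begin{align*}
F(I)&=[F(\min I),F(\max I)], & \dim I&=\st(h/n),\\
w(I)&=\st(\log|F(I)|/kn), & \delta(I)&=\gamma\dim I-w(I).
\end{align*}
The intervals $F(I)$ respect inclusion of old cells. Disjoint old cells give
disjoint intervals, in the same order.

Let $\bbP$ be the set of pairs $p=(I,X)$ such that $I$ is an old cell,
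$\delta(I)>0$, and $X\subseteq I$ is definable and positive in $I$. Put $X_p=X$,
and let $(I,X)\le(I',X')$ mean that $I'\subseteq I$ and $X'\subseteq X$. By
$(A)(c)$, the pair $([0,a),[0,a))$ is a condition. There are only countably many
old cells, so $\bbP$ is c.c.c., and it is a scheme. We shall prove:
\begin{enumerate}
\item[$\boxplus$] For every definable $\sigma:M\to M$, there are densely many
$(I,X)\in\bbP$ with $\sigma(X)\cap F(I)=\emptyset$.
\end{enumerate}

This suffices. Apply \ref{b3} to these dense sets, getting $G$, $N$ and an
element $c<a$. By $\boxplus$, the model $N$ omits $\cI=\{F(I):(I,X)\in G\}$. Let
$\Gamma'=\Gamma\cup\{\cI\}$. For $(I,X)\in G$ we have $\min I\le c\le\max I$. So
an order embedding extending $F$ would send $c$ into every member of $\cI$.

\medskip\noindent
\underline{Stage B}: We choose a nearly minimal counterexample.

Suppose that $p=(I_0,X_0)$ has no extension as in $\boxplus$. Let
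$\delta_0=\delta(I_0)$ and
\[
r=\inf\{\dim I:(I,X)\ge p\text{ and }\delta(I)\ge\delta_0\}.
\]
Choose $(I,X)\ge p$ with $\delta(I)\ge\delta_0$ and $\dim I<r+\delta_0/2$. Choose
a standard rational $\varepsilon$ with $\delta_0/2<\varepsilon<\delta_0$, and
let $T=\lfloor\varepsilon n\rfloor\in M_0$. Since
$\dim I\ge\delta_0>\varepsilon$, we have $K^T\le|I|$.

For $t\le T$, the cells of \emph{level} $t$ are the cells of size $|I|/K^t$
inside $I$. Those of level $T$ are the \emph{leaves}. For a leaf $L$, let $L_t$
be the cell of level $t$ containing it. An old leaf has dimension
$\dim I-\varepsilon<r$. We shall contradict the definition of $r$ by finding an
old leaf $L$ in which $X$ is positive and for which $\delta(L)\ge\delta(I)$.

Fix a standard $m$ with $|X|\ge2|I|/m$. Call a cell $J$ of level at most $T$
\emph{heavy} if $|X\cap J|\ge|J|/m$. For heavy $J$, let $\med(J)$ be the median
of $\sigma$ on $X\cap J$. Call a leaf $L$ \emph{good} if $L_t$ is heavy for all
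$t\le T$. These notions are definable in $M$.
\begin{enumerate}
\item[$(*)_2$] There are at least $K^T/m$ good leaves.
\end{enumerate}
[Why? The maximal cells of level at most $T$ which are not heavy are pairwise
disjoint. So together they contain at most $|I|/m$ points of $X$. At least
$|I|/m$ points of $X$ remain, and they lie in good leaves.]
\begin{enumerate}
\item[$(*)_3$] If $J$ is old and heavy, then $\med(J)\in F(J)$.
\end{enumerate}
[Why? We have $w(J)\le w(I)$ and $\dim J\ge\dim I-\varepsilon$, so
$\delta(J)\ge\delta_0-\gamma\varepsilon>0$. If $\med(J)\notin F(J)$, then
$X'=\{x\in X\cap J:\sigma(x)\notin F(J)\}$ contains at least half of $X\cap J$.
Then $(J,X')$ is an extension of $p$ as in $\boxplus$, a contradiction.]

\medskip\noindent
\underline{Stage C}: We bound the intervals $F(L)$ by definable sets.

Let $J$ be a cell of level $<T$, and let $y\in M$. Let $\pred(J,y)$ consist of
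the last heavy child $J'$ of $J$ with $\med(J')\le y$, and the first heavy child
$J'$ with $\med(J')\ge y$, as far as these exist. So it has at most two members.
\begin{enumerate}
\item[$(*)_4$] If $J$ is old, $J'$ is a heavy child of $J$ and $y\in F(J')$, then
$J'\in\pred(J,y)$.
\end{enumerate}
[Why? By $(*)_3$, the heavy children before $J'$ have medians below $F(J')$, and
those after $J'$ have medians above $F(J')$.]

For a leaf $L$ put
\begin{align*}
\err(L,y)&=\{t<T:L_{t+1}\notin\pred(L_t,y)\},\\
Y(L)&=\{y\in F(I):|\err(L,y)|\le T/k\}.
\end{align*}
The map $L\mapsto Y(L)$ is definable in $M$. It uses $F$ only through the two
endpoints of $F(I)$.
\begin{enumerate}
\item[$(*)_5$] If $L$ is an old good leaf, then $F(L)\subseteq Y(L)$.
\end{enumerate}
[Why? Let $y\in F(L)$. If $t<T$ belongs to $M_0$, then $L_t$ and $L_{t+1}$ are
old, $L_{t+1}$ is heavy, and $y\in F(L_{t+1})$. By $(*)_4$,
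$t\notin\err(L,y)$. Thus $\err(L,y)$ is a definable subset of $[0,T)$ which
misses $M_0$. By $(*)_1$ it is not positive in $[0,T)$, so it has fewer than
$T/k$ elements.]
\begin{enumerate}
\item[$(*)_6$] Each $y$ belongs to $Y(L)$ for at most $8^T$ leaves $L$.
\end{enumerate}
[Why? We count in $M$. There are at most $2^T$ possibilities for the set
$\err(L,y)$. Given this set, we reach $L$ from $I$ by choosing a child at each
level $t<T$. There are at most $K$ choices if $t$ is in the set, and at most $2$
otherwise. This gives at most $K^{T/k}\cdot2^T=4^T$ leaves for each set.]

\medskip\noindent
\underline{Stage D}: We find the leaf.

By $(*)_6$, we have $\sum_L|Y(L)|\le8^T|F(I)|$. Hence all but at most $K^T/2m$
leaves satisfy
\begin{enumerate}
\item[$(*)_7$] $|Y(L)|\le2m\,|F(I)|\,(8/K)^T$.
\end{enumerate}
By $(*)_2$, at least $K^T/2m$ good leaves satisfy $(*)_7$. They form a definable
set. Apply $(*)_1$, with $e=K^T$, to their positions among the leaves. We find
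that one of them, say $L$, is old. By $(*)_5$ and $(*)_7$,
\[
w(L)\le w(I)-\st\bigl((k-3)T/kn\bigr)=w(I)-\gamma\varepsilon .
\]
As $\dim L=\dim I-\varepsilon$, this gives $\delta(L)\ge\delta(I)\ge\delta_0$.
Also $L$ is heavy. So $(L,X\cap L)$ is a condition above $p$ with
$\delta(L)\ge\delta_0$ and $\dim L<r$. This contradiction proves $\boxplus$.
\end{proof}

\begin{discussion}
The function $\sigma$ is a candidate for the image of the new element. If we
cannot defeat it, then it tells us, for every old cell, roughly where the
children go. We know this only at the countably many old levels. The sample
turns it into a statement about almost all levels, which can be counted inside
$M$. A value of $\sigma$ then determines all but $3$ out of every $k$ binary
digits of its argument. So along typical cells the image shrinks at least at the
rate $\gamma$, and our cell was not nearly minimal after all.
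\end{discussion}

\begin{theorem}\label{b6}
Assume {\rm MA}. Every model $M$ of cardinality $<\gc$ has a non-standard
elementary extension $N$ of cardinality $\gc$ such that, if $b<a$ are
non-standard and $\neg(aE^3_Nb)$, then $N_{<a}$ does not embed in $N_{<b}$. In
particular $N$ is 3-o.r.
\end{theorem}

\begin{proof}
We may assume that $M$ is non-standard. Build an increasing continuous chain
$\langle(N_\alpha,\cZ_\alpha,\Gamma_\alpha):\alpha<\gc\rangle$ in $\AP$, starting
with $(M,\emptyset,\emptyset)$, and let $N=\bigcup_\alpha N_\alpha$. At successor
steps we perform tasks of two kinds.
\begin{enumerate}
\item[$(a)$] For each non-standard $n$ and standard $k\ge4$, add a sample
$Z_{k,n}$ for $2^{kn}$, using \ref{b4}.
\item[$(b)$] Once $Z_{k,n}$ has been added, apply \ref{b5} to each pair $(b,F)$
which satisfies its assumptions for $k,n,Z_{k,n}$.
\end{enumerate}
Each stage offers at most $\gc^{\aleph_0}=\gc$ tasks, and a task remains
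available at all later stages. As $\gc$ is regular, we can arrange to perform
them all. Every countable subset of $N$ is contained in some $N_\alpha$, and $N$
omits the members of every $\Gamma_\alpha$.

Suppose $f:N_{<a}\to N_{<b}$ is an order embedding, with $a,b$ as in the
statement. Then $s=\st(\log b/\log a)<1$. Choose $k\ge4$ with $s<1-3/k$, and let
$n$ be maximal with $2^{kn}\le a$. Then $\st(\log b/kn)=s$. Let $F$ be the
restriction of $f$ to the elements below $2^{kn}$ in the Skolem hull of
$Z_{k,n}\cup\{n\}$. It is countable, so $(b,F)$ was treated at some stage. This
contradicts \ref{b5}$(B)$.

Together with \cite[2.4]{Sh:924} this gives $E^5_N=E^3_N$. Finally,
$\|N\|\le\gc$ by construction, and $\|N\|\ge\covm=\gc$ by \ref{a4}(1).
\end{proof}

\section{The answer in each cardinality}

We now put the two halves together, and add some complements. We need to know
that $E^4$ cannot be improved in \S1. This is a special case of a theorem of
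Paris and Mills \cite{PaMi79}, and we recall the short argument.

\begin{claim}[Paris--Mills]\label{c1}
Let $M$ be countable, let $b\in M$ be non-standard, and suppose $b^m<a$ for all
standard $m$. Then there is $N\succ M$ of cardinality $\aleph_1$ in which
$N_{<b}$ is countable and $N_{<a}$ is not.
\end{claim}

\begin{proof}
Call a definable $X\subseteq[0,a)$ large if $|X|>b^m$ for all standard $m$. A
large set stays large when a point is removed. Every definable function from a
large set into $[0,b]$ has a large fibre. So there is a decreasing
$\omega$-sequence of large sets which eventually excludes each element of $M$,
and on which each definable function from $[0,a)$ into $[0,b]$ is eventually
constant. Adjoin a common point of these sets and take the Skolem hull. This
adds an element below $a$ and none below $b$. Iterate $\aleph_1$ times.
\end{proof}

\begin{theorem}\label{c2}
Let $p(x,y)$ be the complete type of a pair of non-standard elements, and let
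$\kappa$ be uncountable. Consider the statement
\begin{enumerate}
\item[$\circledast$] $M_{<a}\cong M_{<b}$ whenever $(a,b)$ realizes $p$ in a
model $M$ of cardinality at most $\kappa$.
\end{enumerate}
1) If $\kappa<\covm$, then $\circledast$ holds iff the realizations of $p$ are
$E^4$-equivalent.

\noindent
2) Assume {\rm MA}. If $\kappa<\gc$, then $\circledast$ holds iff the
realizations of $p$ are $E^4$-equivalent. If $\kappa\ge\gc$, then $\circledast$
holds iff they are $E^3$-equivalent.

\noindent
3) Under {\rm MA}, the least cardinality of a 3-o.r.\ model is $\gc$. Hence the
existence of a 3-o.r.\ model of cardinality $\aleph_1$ is independent of
{\rm ZFC}.
\end{theorem}

\begin{proof}
1) One direction is \ref{a4}(1). For the other, apply \ref{c1} to a countable
model realizing $p$.

\noindent
2) The first case follows from part (1). In the second, one direction is
\cite[2.4]{Sh:924}. For the other, apply \ref{b6} to a countable model realizing
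$p$.

\noindent
3) By \ref{a4}(1) and \ref{b6}. Such a model exists under CH, and does not exist
under MA together with $\gc>\aleph_1$.
\end{proof}

This completes the proof of \ref{main}. Note that \ref{a4}(2) is optimal too,
since the models from \ref{c1} keep their cardinalities after Cohen forcing.

The next claim answers \cite[2.3]{Sh:924}, in ZFC and for all models.

\begin{claim}
Every $E^5_M$-class is convex.
\end{claim}

\begin{proof}
We use Lindenbaum's theorem (see \cite[Ch.~1]{Ro82}): if a linear order $A$ is
isomorphic to an initial segment of $B$, and $B$ is isomorphic to a final
segment of $A$, then $A\cong B$.

Let $a<c<b$ and $M_{<a}\cong M_{<b}$. Then $M_{<a}$ is an initial segment of
$M_{<c}$. By translation, $M_{<c}$ is isomorphic to the final segment $[b-c,b)$
of $M_{<b}$, hence to a final segment of $M_{<a}$.
\end{proof}

Very little of PA was used in \S1. For example, we have:

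\begin{claim}
Let $K$ be a real closed field of cardinality $<\covm$. Let $a,b\in K$ be
positive and infinite, each below a standard power of the other. Then some
automorphism of $(K,+,<,1)$ takes $a$ to $b$.
\end{claim}

\begin{proof}
Let $v(x)=\inf\{q\in\bbQ:-a^q\le x\le a^q\}$. Repeat \ref{a2} and Stages B and C
of \ref{a3}, with $K$ in place of both $D$ and $\bbQ_M$, with $a'=a$ and $b'=b$,
and with $a^q$ in place of $2^{\lfloor qn\rfloor}$. The resulting map fixes $1$,
because $v(1)=0$ is in the first window.
\end{proof}

Without MA, our results give only the lower bound $\covm$ for the cardinality of
a 3-o.r.\ model, and they leave the following open.

\begin{question}
1) Is the least cardinality of a 3-o.r.\ model one of the familiar cardinal
invariants of the continuum?

\noindent
2) Does ZFC give a non-standard model $M$ of cardinality $\aleph_1$ with
$E^5_M\subseteq E^4_M$?

\noindent
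3) Is it consistent that all completions of PA have the same order types of
models of cardinality $\aleph_1$?
\end{question}

\end{document}
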